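\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Qp}{\Q_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\mathbf e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Knp}{K_{n,p}}
\newcommand{\Acr}{\mathbf A_{\mathrm{crys}}}
\newcommand{\Bcr}{\mathbf B_{\mathrm{crys}}}
\newcommand{\BdR}{\mathbf B_{\mathrm{dR}}}
\newcommand{\Dcr}{\mathbf D_{\mathrm{crys}}}
\newcommand{\DdR}{\mathbf D_{\mathrm{dR}}}
\newcommand{\MT}[1]{\theta^{\mathrm{an}}_{#1,j}(f)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fit}{Fitt}
\DeclareMathOperator{\Fil}{Fil}
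\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\begin{document}

\title{Bounded exponentials and Mazur--Tate elements of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emerton, Pollack and Weston showed that a fixed multiple of each Mazur--Tate element of a newform, irreducible locally at $p$, lies in the Fitting ideal of the dual Selmer group over $\Q(\mu_{p^n})$. We give a short proof, valid in every weight $k\ge 2$ and every level, which needs neither $(\varphi,\Gamma)$-modules nor the $p$-adic local Langlands correspondence. Our local classes are Bloch--Kato exponentials of explicit sums of roots of unity, and the open mapping theorem bounds their denominators. Cramer's rule then brings Kato's divisibility down to finite level. No hypothesis on the image of the global Galois group is required.
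\end{abstract}

\maketitle

\section{Introduction}

Let $f=\sum a_dq^d\in S_k(\Gamma_1(N),\psi)$ be a newform with $k\geq 2$, let $p$ be any prime, and fix an isomorphism $\C\cong\Qpbar$. Let $L/\Qp$ be a finite extension containing the $a_d$, with ring of integers $\cO$. Put $K_n=\Q(\mu_{p^n})$, $\G_n=\Gal(K_n/\Q)$ and $\Lambda_n=\cO[\G_n]$. For $0\le j\le k-2$, the modular symbols of $f$ define Mazur--Tate elements $\MT{n}\in\Lambda_n$, which interpolate the values $L(f,\chi,j+1)$ for characters $\chi$ of $\G_n$ (see section~\ref{sec:MT}). The weak main conjecture of Mazur and Tate \cite{MT}, first stated for elliptic curves, places such elements in the Fitting ideals of dual Selmer groups.

Write $V_f$ for the cohomological Galois representation of $f$ over $L$. Choose a stable lattice $T_f^*$ in its dual, and put $A_f^*=V_f^*/T_f^*$. The Euler factor of $f$ at $p$ is $P(p^{-s})^{-1}$, where
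$$
P(X)=1-a_pX+\psi(p)p^{k-1}X^2
$$
and $\psi(p)=0$ if $p\mid N$. We work under two hypotheses:
\begin{gather}
V_f \text{ is irreducible as a representation of } G_{\Qp}; \tag{Irred}\label{irred}\\
P(p^{-j-1})\neq 0. \tag{No pole}\label{nopole}
\end{gather}

\subsection{Main result}

\begin{theoremA}
Assume \eqref{irred}. There is a non-zero $C\in\cO$ such that
$$
C\cdot\MT{n}\in\Fit_{\Lambda_n}\bigl(H^1_f(K_n,A_f^*(-j))^\vee\bigr)
$$
for every $n\ge0$ and every $0\le j\le k-2$ satisfying \eqref{nopole}.
\end{theoremA}

Here $^\vee$ is the Pontryagin dual, with the contragredient action. This is the main theorem of Emerton, Pollack and Weston \cite{EPW}, who assume in addition that the image of $G_{\Q(\mu_{p^\infty})}$ contains $\mathrm{SL}_2(\cO)$. Our purpose is to give a simpler proof, and that assumption disappears along the way.

In special cases one can say more about $C$, which we make no attempt to control. For elliptic curves, where formal groups are available, see Kurihara \cite{Kur}, Kim--Kurihara \cite{KK} and Bullach--Honnor \cite{BH}. In higher weight, Kim \cite{Kim} uses Wach modules to treat the central point when $p\nmid N$, and obtains $C=1$ for $k\le p-1$ under further hypotheses.

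\subsection{Method of proof}

The outline is that of \cite{EPW}, and goes back to Perrin-Riou \cite{PR90} and Kurihara \cite{Kur}. One pairs Kato's class $z_n$ with a local class $c\in H^1_f(\Qp(\mu_{p^n}),V_f(1+j))$ to form
$$
\cP_n(c,z_n)=\sum_{\sigma\in\G_n}\langle\sigma c,z_n\rangle_n\,\sigma^{-1}.
$$
Up to constants independent of $n$, two things must be shown: that $\cP_n(c,z_n)$ is in the Fitting ideal whenever $c$ is integral, and that some integral $c$ gives $\MT{n}$.

For the first, we read Kato's divisibility as a statement about the \emph{first} Fitting ideal of the dual Selmer group with no condition at $p$. Imposing orthogonality to $c$ adds one relation to this module, and Cramer's rule produces the desired element of the zeroth Fitting ideal. As a constant is permitted, Kato's theorem is needed only with $p$ inverted, where the Iwasawa algebra is a product of principal ideal domains. This replaces the two constructions of algebraic $\theta$-elements in \cite{EPW} and their comparison, as well as the theorems of Berger on universal norms and of Greenberg on finite submodules that are used there.

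\subsection{Local methods}

The second point is the main difficulty. It is easy to write down a class with the right pairing, namely
$$
c_n=\exp\Bigl(p^{nj}\sum_{m\ge0}\frac{a_{p^m}}{p^{m(j+1)}}\,\zeta_{p^n}^{\,p^m}\cdot\e\Bigr).
$$
Here $\e$ spans the tangent space, and the tail of the series is summed formally by means of the Euler factor. What has to be proved is that the $c_n$ have bounded denominators. Such a formula appears in \cite{EPW} for crystalline $V_f$ and $j=0$, with the remark that the authors could not deduce integrality from it. They obtain integrality from the $p$-adic local Langlands correspondence instead.

We observe that the denominator can be measured after restriction to $H=G_{\Qp(\mu_{p^\infty})}$. This restriction does not see $H$-invariant periods, however large they are. After subtracting one such period, the element defining $c_n$ stays in a bounded subset of a Banach space independent of $n$, and the open mapping theorem finishes the argument.

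The period in question is a geometric series in $\varphi$. This device is borrowed from Perrin-Riou's construction of her exponential map \cite{PR94}, which rests on related integrality estimates for crystalline representations. The use of $H$-invariant periods follows Bloch--Kato \cite[\S2]{BK} and Colmez \cite{Col}.

\subsection{Organization and notation}

Part 1 bounds the denominators of the $c_n$. Part 2 treats Fitting ideals and $L$-values, and ends with the proof of Theorem A.

There are only finitely many $j$, so we fix one, assume \eqref{irred} and \eqref{nopole} throughout, and put $h=j+1$. We write
$$
W=V_f^*(-j),\qquad T=T_f^*(-j),\qquad A=W/T,
$$
and let $U=W^*(1)=V_f(h)$, with its lattice $U^\circ=\Hom_\cO(T,\cO(1))$. Put $\Knp=\Qp(\mu_{p^n})$, $K_\infty=\bigcup K_n$, $\Gamma=\Gal(K_\infty/\Q)$ and $\Gamma_n=\Gal(K_\infty/K_n)$. From now on $\zeta_n=e^{2\pi i/p^n}$ for all $n\in\Z$, so that $\zeta_n=1$ for $n\le0$, and $\sigma_a(\zeta_n)=\zeta_n^a$. The local Tate pairings over $\Knp$ are written $\langle\cdot,\cdot\rangle_n$, and global classes are restricted to $\Knp$ without comment.

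\part{The local theory}

\section{Recollections from $p$-adic Hodge theory}

\subsection{Consequences of irreducibility}

The restriction of $V_f$ to $G_{\Qp}$ is potentially semistable, its Hodge filtration jumps at $0$ and $k-1$, and
$$
\det(1-X\varphi\mid\Dcr(V_f))=P(X);
$$
see \cite{Sai} and \cite[\S14.10]{Kato}. As $1\le h\le k-1$, we have $\DdR(U)\subseteq t^{-h}\BdR^+\otimes U$, and both $\Fil^0\DdR(U)$ and $\Fil^0\DdR(W)$ are $L$-lines. Put $b_m=a_{p^m}p^{-mh}$, so that
\begin{equation}\label{eqn:b}
\sum_{m\ge0}b_mX^m=P(p^{-h}X)^{-1}=\det(1-X\varphi\mid\Dcr(U))^{-1}.
\end{equation}
By \eqref{nopole}, $1-\varphi$ is invertible on $\Dcr(U)$.

\begin{lemma}\label{lemma:finite}
The groups $(U/U^\circ)^H$ and $A^H$ are finite.
\end{lemma}

\begin{proof}
We must show that $U^H=W^H=0$. If $U^H\ne0$, then $U^H=U$ by \eqref{irred}, so $G_{\Qp}$ has abelian image. By Schur's lemma this image generates a quadratic field extension of $L$. That field commutes with $G_{\Qp}$, so it acts on the $L$-line $\Fil^0\DdR(U)$, which is absurd. The same argument applies to $W$.
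\end{proof}

\begin{lemma}\label{lemma:e}
Suppose that $P\ne1$. Then $p^h\varphi$ is topologically nilpotent on $\Dcr(U)$, and there is an $\e\in\Dcr(U)$, not in $\Fil^0$, such that for all $m\ge0$
$$
\varphi^m\e\equiv b_m\e\quad\text{and}\quad(1-\varphi)^{-1}\e\equiv P(p^{-h})^{-1}\e\pmod{\Fil^0\DdR(U)}.
$$
\end{lemma}

\begin{proof}
We use weak admissibility \cite{CF}. The two Frobenius slopes of the potentially semistable module of $V_f$ are non-negative, with sum $k-1$. A $\varphi$-stable line in $\Dcr(V_f)$ has slope at least its Hodge number, and equality would give a one-dimensional subrepresentation of $V_f$. So by \eqref{irred}, the slope $0$ does not occur in $\Dcr(V_f)$, and no $\varphi$-stable line lies in $\Fil^{k-1}$. After twisting, $p^h\varphi$ is topologically nilpotent on $\Dcr(U)$, and no $\varphi$-stable line of $\Dcr(U)$ lies in $\Fil^0$.

If $\dim\Dcr(U)=1$, let $\e$ be any basis. If $\dim\Dcr(U)=2$, choose $\e$ so that $\varphi^{-1}\e$ spans $\Fil^0$. In both cases $\e\notin\Fil^0$. The first congruence is clear from \eqref{eqn:b} in dimension one. In dimension two, put $b_{-1}=0$; then both sides agree for $m=-1,0$, and they satisfy the same recursion by Cayley--Hamilton. It follows that $(1-X\varphi)^{-1}\e\equiv P(p^{-h}X)^{-1}\e$ as power series, hence as rational functions of $X$. Now set $X=1$.
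\end{proof}

We fix such an $\e$. If $P=1$, we let $\e$ be any element of $\DdR(U)$ outside $\Fil^0$.

\subsection{The exponential map}

Recall that $\Bcr^+=\Acr[1/p]$ is a Banach space with unit ball $\Acr$. For $r\ge0$, the map $\Bcr^+\to\BdR^+/t^r$ is a continuous surjection of Banach spaces with kernel $\Fil^r\Bcr^+$, and
$$
0\to\Qp t^r\to\Fil^r\Bcr^+\xrightarrow{1-p^{-r}\varphi}\Bcr^+\to0
$$
is exact \cite[Th\'eor\`eme 5.3.7]{Fon}. Put
$$
\cB=t^{-r}\Bcr^+\otimes_{\Qp}U,\qquad\overline{\cB}=(t^{-r}\BdR^+/\BdR^+)\otimes_{\Qp}U,
$$
where $r\ge h$ is fixed and so large that $\Dcr(U)\subseteq\cB$. A bar denotes the image of an element in $\overline{\cB}$. The facts just recalled give an exact sequence of Banach spaces
$$
0\to U\to\cB\xrightarrow{\ s\ }\cB\oplus\overline{\cB}\to0,\qquad s(y)=\bigl((1-\varphi)y,\ \overline y\bigr).
$$
For $x\in\Knp\otimes_{\Qp}\DdR(U)$, the Bloch--Kato exponential $\exp(x)\in H^1_f(\Knp,U)$ is by definition the class of $\sigma\mapsto(\sigma-1)y$, for any $y$ with $s(y)=(0,\overline x)$ \cite[\S3]{BK}.

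\section{Local cohomology classes}

\subsection{A criterion for bounded denominators}

Call a class in $H^1(\Knp,U)$ \emph{integral} if it comes from $H^1(\Knp,U^\circ)$.

\begin{lemma}\label{lemma:criterion}
For each $v\in\cB\oplus\overline{\cB}$ there is a power $C_0$ of $p$ with the following property. If $n\ge0$ and $x\in\Knp\otimes\DdR(U)$ satisfy
$$
(0,\overline x)\in\Acr\cdot v+s(\cB^H),
$$
then $C_0\exp(x)$ is integral.
\end{lemma}

\begin{proof}
The unit ball $M=t^{-r}\Acr\otimes_{\Z_p}U^\circ$ of $\cB$ is Galois stable. The set $\Acr\cdot v$ is bounded, and $s(M)$ is open by the open mapping theorem, so $p^a\Acr\cdot v\subseteq s(M)$ for some $a\ge0$. Since $U$ is finite-dimensional, $p^b(M\cap U)\subseteq U^\circ$ for some $b\ge0$.

Given $x$, write $p^a(0,\overline x)=s(y'+y'')$ with $y'\in M$ and $y''\in\cB^H$. Then $p^{a+b}\exp(x)$ is represented by the $U$-valued cocycle $\eta(\sigma)=p^b(\sigma-1)(y'+y'')$. For $\tau\in H$ we have $\eta(\tau)=p^b(\tau-1)y'\in p^b(M\cap U)\subseteq U^\circ$. Hence, for all $\sigma\in G_{\Knp}$ and $\tau\in H$,
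$$
(\tau-1)\eta(\sigma)=\sigma\eta(\sigma^{-1}\tau\sigma)-\eta(\tau)\in U^\circ.
$$
So $\eta$ takes values in $(U/U^\circ)^H$ modulo $U^\circ$. By Lemma~\ref{lemma:finite} we may take $C_0=p^{a+b}\cdot\#(U/U^\circ)^H$.
\end{proof}

\subsection{Approximating roots of unity}

Let $\varepsilon=(\zeta_n)_{n\ge0}$ and $t=\log[\varepsilon]$. For $n\in\Z$, define
$$
F_n=[\varepsilon^{1/p^n}]\sum_{i=0}^{j}\frac{(-t/p^n)^i}{i!}\in(\Bcr^+)^H.
$$

\begin{lemma}\label{lemma:F}
We have:
\begin{enumerate}
\item $\varphi(F_n)=F_{n-1}$ and $F_n\equiv\zeta_n\pmod{t^h\BdR^+}$ for all $n\in\Z$;
\item $p^{nj}F_n\in\Acr$ for $n\ge0$;
\item $F_{-n}-1\in p^{nh}\Acr$ for $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\varphi(t)=pt$ and the identity $[\varepsilon^{1/p^n}]=\zeta_ne^{t/p^n}$ in $\BdR^+$. Part (2) holds because $t^i/i!\in\Acr$. For (3), the series $[\varepsilon^{p^n}]=\sum_i p^{ni}t^i/i!$ converges in $\Acr$, and multiplying out gives
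$$
F_{-n}=\sum_{i\ge0}\Bigl(\sum_{l=0}^{j}(-1)^l\binom il\Bigr)p^{ni}\frac{t^i}{i!}.
$$
The inner sum is an integer, equal to $1$ for $i=0$ and to $0$ for $1\le i\le j$.
\end{proof}

\subsection{Construction of the classes}

For $n\ge0$, put
$$
\kappa_n=P(p^{-h})^{-1}+\sum_{m=0}^{n-1}b_m(\zeta_{n-m}-1)\in\Knp\otimes_{\Qp}L
$$
and
$$
c_n=\exp(p^{nj}\kappa_n\e)\in H^1_f(\Knp,U).
$$

\begin{thm}\label{thm:local}
There is a power $C_0$ of $p$ such that $C_0c_n$ is integral for all $n\ge0$.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lemma:criterion} to $x_n=p^{nj}\kappa_n\e$. Since $\DdR(U)\subseteq t^{-h}\BdR^+\otimes U$, Lemma~\ref{lemma:F}(1) shows that
\begin{equation}\label{eqn:Fzeta}
\overline{F_mx}=\overline{\zeta_mx}\qquad\text{for } m\in\Z \text{ and } x\in\DdR(U).
\end{equation}

If $P=1$, then $\kappa_n=\zeta_n$, so $(0,\overline{x_n})=p^{nj}F_n\cdot(0,\overline\e)$. By Lemma~\ref{lemma:F}(2), the criterion applies with $v=(0,\overline\e)$.

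If $P\ne1$, put
$$
y_n=(1-\varphi)^{-1}\e+\sum_{m\ge0}\varphi^m\bigl((F_n-1)\e\bigr).
$$
The $m$-th term of the series is $(F_{n-m}-1)\varphi^m\e$. For $m>n$ it lies in $p^{-nh}\Acr\cdot(p^h\varphi)^m\e$ by Lemma~\ref{lemma:F}(3), so it tends to $0$ by Lemma~\ref{lemma:e}. Thus the series converges, $y_n\in\cB^H$, and
$$
(1-\varphi)y_n=\e+(F_n-1)\e=F_n\e.
$$
By \eqref{eqn:Fzeta} and the congruences of Lemma~\ref{lemma:e}, we also have $\overline{y_n}=\overline{\kappa_n\e}$. Therefore
$$
(0,\overline{x_n})=-p^{nj}F_n\cdot(\e,0)+s(p^{nj}y_n),
$$
and the criterion applies with $v=(\e,0)$.
\end{proof}

\begin{remark}
For an elliptic curve with good reduction and $a_p=0$, one finds $\kappa_n=\frac p{p+1}+\sum_{i\ge0}(-p)^{-i}(\zeta_{n-2i}-1)$. These are the logarithms of the points that Kobayashi \cite{Kob} constructs by Honda theory.
\end{remark}

\part{The global theory}

\section{Selmer groups and Kato's theorem}

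\subsection{Selmer groups}

Let $S_n\subseteq H^1(K_n,A)$ be the group of classes unramified at all finite places not above $p$. As in \cite{EPW}, the Selmer group $H^1_f(K_n,A)$ consists of the classes in $S_n$ whose restriction to $\Knp$ comes from $H^1_f(\Knp,W)$. (Stricter conditions away from $p$ would only enlarge the Fitting ideal.)

Let $\Q_\Sigma$ be the maximal extension of $\Q$ unramified outside $Np\infty$. Below, $\bigoplus_\ell$ denotes a sum over the primes $\ell\ne p$ dividing $N$. Put
$$
S_\infty=\ker\Bigl(H^1(\Q_\Sigma/K_\infty,A)\to\bigoplus_\ell\bigoplus_{v\mid\ell}H^1(K_{\infty,v},A)\Bigr),\qquad\cX=S_\infty^\vee.
$$
For finite $v\nmid p$, the field $K_{\infty,v}$ has no unramified extension of degree divisible by $p$. Restriction therefore maps $S_n$ into $S_\infty$.

\subsection{Kato's Euler system}

Let $\Lambda=\cO[[\Gamma]]$, with the involution $\iota$ that inverts group elements. The ring $R=\Lambda[1/p]$ is a finite product of principal ideal domains, also for $p=2$. We write $M_R=M\otimes_\Lambda R$. For any prime $\ell$, put
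$$
\HH^i=\varprojlim_nH^i(\Q_\Sigma/K_n,T),\qquad\HH^i_\ell=\varprojlim_n\bigoplus_{v\mid\ell}H^i(K_{n,v},T),
$$
and let $\HH^2_0=\ker(\HH^2\to\bigoplus_\ell\HH^2_\ell)$. The modules $\HH^1$ and $\HH^2_0$ are the ones Kato defines by \'etale cohomology over the rings $\Z[\zeta_n,1/p]$; see \cite[\S8]{Kato} and \cite[p.~217]{Kur}. In particular, the components $w_n$ of any $w\in\HH^1$ are unramified at the finite places not above $p$.

Let $\omega$ be the basis of $\Fil^0\DdR(W)$ which pairs to $1$ with $\e$.

\begin{thm}[Kato]\label{thm:kato}
The $R$-module $\HH^1_R$ is free of rank one, and $(\HH^2_0)_R$ is torsion. There are $z=(z_n)\in\HH^1_R$ and $\Omega^\pm_{\mathrm K}\in\C^\times$ with the following properties.
\begin{enumerate}
\item Write $\exp^*(z_n)=u_n\omega$ with $u_n\in\Knp\otimes_{\Qp}L$. For every $n\ge0$ and every character $\chi$ of $\G_n$, primitive or not, we have in $\Qpbar\cong\C$
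$$
\sum_{\sigma\in\G_n}\chi(\sigma)\sigma(u_n)=L_{\{p\}}(f,\chi,h)/\Omega_{\mathrm K}^{\chi(-1)},
$$
where $L_{\{p\}}(f,\chi,s)=\sum_{p\nmid d}\chi(d)a_dd^{-s}$.
\item For every maximal ideal $\mathfrak p$ of $R$,
$$
\operatorname{length}(\HH^2_0)_{\mathfrak p}\le\operatorname{length}(\HH^1_R/Rz)_{\mathfrak p}+\operatorname{length}(\HH^2_p)_{\mathfrak p}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
Apply \cite[Theorems 12.4(1),(2) and 12.5(1)--(3)]{Kato} to the conjugate form $\overline f$, and twist to $W\cong V_{\overline f}(k-h)$. For $z$ we take the twist of Kato's $\mathbf z_\gamma^{(p)}$, for any Betti class $\gamma$ with $\gamma^+\ne0$ and $\gamma^-\ne0$. These parts of Kato's theorems carry no hypothesis on $p$ or on the Galois image. (For CM forms, see also \cite[\S2]{BT}.)
\end{proof}

By local duality $\HH^2_p$ is dual to $(U/U^\circ)^H$, which is finite by Lemma~\ref{lemma:finite}. The last term in (2) therefore vanishes, and so
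\begin{equation}\label{eqn:div}
z\in\Fit_R\bigl((\HH^2_0)_R\bigr)\cdot\HH^1_R.
\end{equation}

\section{Fitting ideals}

\subsection{Cramer's rule}

Let $M$ be a module with $d$ generators over a commutative ring. Its $i$-th Fitting ideal $\Fit^i(M)$ is generated by the minors of size $d-i$ of matrices whose rows are relations among the generators, and $\Fit=\Fit^0$. These ideals commute with base change, and can only grow on passing to a quotient. For $M'\subseteq M$ finitely generated, block triangular matrices show that
\begin{equation}\label{eqn:ext}
\Fit^i(M')\cdot\Fit^0(M/M')\subseteq\Fit^i(M).
\end{equation}
Applying this to a composition series, we see that $\#M\in\Fit^0(M)$ if $M$ is finite.

The next lemma takes the place of the lemma of Greither used in \cite{EPW}. Related determinant arguments can be found in \cite{KK,BH}.

\begin{lemma}\label{lemma:cramer}
Let $M$ be a finitely generated module over a commutative ring $B$. For any $x\in M$ and any $B$-linear map $\xi:M\to B$,
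$$
\xi(x)\cdot\Fit^1_B(M)\subseteq\Fit^0_B(M/Bx).
$$
\end{lemma}

\begin{proof}
Choose generators $m_1,\dots,m_d$. Let $Q$ be a $d\times d$ matrix whose first $d-1$ rows are relations and whose last row expresses $x$. Then $\det Q\in\Fit^0(M/Bx)$, and $Q$ sends the column $(\xi(m_i))_i$ to the column $(0,\dots,0,\xi(x))$. Multiplying by the adjugate of $Q$ gives
$$
\det Q\cdot\xi(m_i)=\pm\Delta_i\cdot\xi(x),
$$
where $\Delta_i$ is the minor omitting the last row and the $i$-th column. As $Q$ and $i$ vary, the $\Delta_i$ generate $\Fit^1(M)$.
\end{proof}

\subsection{The first Fitting ideal at infinite level}

The following is a standard consequence of the universal coefficient spectral sequence, in the form given to it by Jannsen \cite{Jan}.

\begin{lemma}\label{lemma:uct}
We have $\Fit^0_R\bigl((\HH^2_0)_R\bigr)^\iota\subseteq\Fit^1_R(\cX_R)$.
\end{lemma}

\begin{proof}
Put $\cY=H^1(\Q_\Sigma/K_\infty,A)^\vee$ and $\cY_\ell=\bigoplus_{v\mid\ell}H^1(K_{\infty,v},A)^\vee$, so that
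\begin{equation}\label{eqn:X}
\textstyle\bigoplus_\ell\cY_\ell\to\cY\to\cX\to0
\end{equation}
is exact. For $\ell\ne p$ there are finitely many $v\mid\ell$, and each $H^1(K_{\infty,v},A)$ embeds in the cohomology of inertia, which is cofinitely generated over $\cO$. So $\cY_\ell$ is $\Lambda$-torsion.

Let $G$ be $\Gal(\Q_\Sigma/\Q)$ (resp.\ $G_{\Q_\ell}$). Let it act diagonally on $\Hom_\cO(T,\cO)\otimes_\cO\Lambda$, where $g$ acts on $\Lambda$ by the inverse of its image in $\Gamma$. The continuous chain complex $C_\bullet$ of this $G$-module consists of projective compact $\Lambda$-modules, and has finitely generated homology $H_\bullet$. By Shapiro's lemma, $H_1$ is $\cY$ (resp.\ $\cY_\ell$), while the continuous dual $\Hom_\Lambda(C_\bullet,\Lambda)$ has cohomology $(\HH^i)^\iota$ (resp.\ $(\HH^i_\ell)^\iota$). The universal coefficient spectral sequence, with terms $\Ext^a_\Lambda(H_b,\Lambda)$, converges to these groups and is functorial in $G$. Its terms with $a\ge2$ vanish once $p$ is inverted, leaving exact sequences
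$$
0\to\Ext^1_R((H_{i-1})_R,R)\to(\HH^i_R)^\iota\to\Hom_R((H_i)_R,R)\to0
$$
and compatible local ones.

The case $i=1$ shows that $\cY_R$ has rank one on every component of $R$. By \eqref{eqn:X}, so does $\cX_R$. The case $i=2$ gives a commutative square with injective rows:
$$
\begin{array}{ccc}
\Ext^1_R(\cY_R,R)&\hookrightarrow&(\HH^2_R)^\iota\\
\downarrow&&\downarrow\\
\bigoplus_\ell\Ext^1_R((\cY_\ell)_R,R)&\hookrightarrow&\bigoplus_\ell(\HH^2_\ell)_R^\iota.
\end{array}
$$
Since $\cY\to\cX$ has torsion kernel, $\Ext^1_R(\cX_R,R)$ injects into $\Ext^1_R(\cY_R,R)$. By \eqref{eqn:X} it is killed by the left vertical map, so it injects into $(\HH^2_0)_R^\iota$.

Finally, as $R$ is a product of principal ideal domains, we have $\cX_R\cong R\oplus E$ with $E$ torsion. Then $\Fit^1_R(\cX_R)=\Fit^0_R(E)$, and $E\cong\Ext^1_R(\cX_R,R)$ is a submodule of $(\HH^2_0)_R^\iota$. Comparing lengths proves the lemma.
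\end{proof}

\subsection{Descent to finite level}

For $c\in H^1(\Knp,U)$ and $w\in H^1(\Knp,W)$, put
$$
\cP_n(c,w)=\sum_{\sigma\in\G_n}\langle\sigma c,w\rangle_n\,\sigma^{-1}\in L[\G_n].
$$
The Tate pairing is $\G_n$-invariant, so $\cP_n(c,\mu w)=\mu^\iota\,\cP_n(c,w)$ for $\mu\in\Lambda$.

\begin{thm}\label{thm:global}
There is a power $C_1$ of $p$ such that
$$
C_1\cdot\cP_n(c,z_n)\in\Fit_{\Lambda_n}\bigl(H^1_f(K_n,A)^\vee\bigr)
$$
for all $n\ge0$ and all integral $c\in H^1_f(\Knp,U)$.
\end{thm}

\begin{proof}
By \eqref{eqn:div} and Lemma~\ref{lemma:uct}, we can write $p^az=\mu w$ with $a\ge0$, $w\in\HH^1$ and $\mu^\iota\in\Fit^1_\Lambda(\cX)$.

The kernel of $S_n\to S_\infty$ lies in $H^1(\Gamma_n,A^{G_{K_\infty}})$. As $\Gamma_n$ is topologically generated by two elements, the order of this kernel divides $p^b:=(\#A^H)^2$. Dually, $\cX\to S_n^\vee$ has cokernel of order dividing $p^b$. Its image is a quotient of $\cX\otimes_\Lambda\Lambda_n$, so \eqref{eqn:ext} gives
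\begin{equation}\label{eqn:fit1}
p^b\mu^\iota\in\Fit^1_{\Lambda_n}(S_n^\vee).
\end{equation}

We identify $S_n^\vee$ with $\Hom_\cO(S_n,L/\cO)$. Since $w_n$ is unramified away from $p$, tensoring with it defines a map $L/\cO\to S_n$. Composing with $x\in S_n^\vee$ gives an endomorphism of $L/\cO$, that is, a scalar $x(w_n)\in\cO$. We obtain a $\Lambda_n$-linear map
$$
\xi:S_n^\vee\to\Lambda_n,\qquad\xi(x)=\sum_{\sigma\in\G_n}(\sigma x)(w_n)\,\sigma^{-1}.
$$

Now lift $c$ to $\tilde c\in H^1(\Knp,U^\circ)$, and take $x=\langle\tilde c,\cdot\rangle_n\in S_n^\vee$. Then $\xi(x)=\cP_n(c,w_n)$. The spaces $H^1_f(\Knp,U)$ and $H^1_f(\Knp,W)$ are orthogonal \cite[Proposition 3.8]{BK}, so $x$ vanishes on $H^1_f(K_n,A)$. Thus $H^1_f(K_n,A)^\vee$ is a quotient of $S_n^\vee/\Lambda_nx$. By \eqref{eqn:fit1} and Lemma~\ref{lemma:cramer},
$$
p^{a+b}\,\cP_n(c,z_n)=p^b\mu^\iota\,\xi(x)\in\Fit_{\Lambda_n}(S_n^\vee/\Lambda_nx)\subseteq\Fit_{\Lambda_n}\bigl(H^1_f(K_n,A)^\vee\bigr).
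$$
We take $C_1=p^{a+b}$.
\end{proof}

\section{Mazur--Tate elements and the main result}\label{sec:MT}

\subsection{Mazur--Tate elements}

Put
$$
\lambda(a,p^n)=2\pi i\int_{i\infty}^{-a/p^n}f(\tau)(p^n\tau+a)^j\,d\tau,\qquad
\vartheta_n=\sum_{a\in(\Z/p^n\Z)^\times}\lambda(a,p^n)\,\sigma_a^{-1}.
$$
With the conventions of \cite{EPW}, the Mazur--Tate element is
$$
\MT{n}=\Bigl(\frac{1+\sigma_{-1}}{\Omega^+}+\frac{1-\sigma_{-1}}{\Omega^-}\Bigr)\vartheta_n,
$$
where $\Omega^\pm$ are the two cohomological periods of $f$, labelled according to the parity of $j$. All we use about them is that they are non-zero, do not depend on $n$, and make $\MT{n}$ lie in $L[\G_n]$.

\begin{prop}\label{prop:MT}
There is a $\delta\in R$ such that $\MT{n}=\delta\cdot\cP_n(c_n,z_n)$ for all $n\ge0$.
\end{prop}

\begin{proof}
Let $\chi$ be any character of $\G_n$. For $u\in\Knp\otimes_{\Qp}L$, write $\fg_\chi(u)=\sum_\sigma\chi(\sigma)\sigma(u)\in\Qpbar$, where $\sigma$ acts on the first factor. We evaluate both sides at $\chi$.

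The maps $\exp$ and $\exp^*$ are adjoint \cite[II, Theorem 1.4.1]{Kato-exp}, which gives $\langle\sigma c_n,z_n\rangle_n=p^{nj}\Tr_{\Knp/\Qp}(\sigma(\kappa_n)u_n)$. (A different sign convention for the Tate pairing would only change the sign of $\delta$.) By Theorem~\ref{thm:kato}(1),
\begin{equation}\label{eqn:alg}
\chi\bigl(\cP_n(c_n,z_n)\bigr)=p^{nj}\,\fg_{\chi^{-1}}(\kappa_n)\,\fg_\chi(u_n)
=p^{nj}\,\fg_{\chi^{-1}}(\kappa_n)\,\frac{L_{\{p\}}(f,\chi,h)}{\Omega_{\mathrm K}^{\chi(-1)}}.
\end{equation}

On the other side, the Mellin transform of $y\mapsto f(iy-a/p^n)$ shows that $D(a,s)=\sum_{d\ge1}a_d\zeta_n^{-ad}d^{-s}$ extends to an entire function, and that
$$
\lambda(a,p^n)=\frac{j!\,p^{nj}}{(-2\pi i)^j}\,D(a,h).
$$
Write $d=p^md'$ with $p\nmid d'$. Then $a_d=a_{p^m}a_{d'}$ and $\sum_a\chi^{-1}(a)\zeta_n^{-ad}=\chi(-d')\,\fg_{\chi^{-1}}(\zeta_{n-m})$. So for $\mathrm{Re}(s)$ large,
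$$
\sum_a\chi^{-1}(a)D(a,s)=\chi(-1)\,L_{\{p\}}(f,\chi,s)\sum_{m\ge0}\frac{a_{p^m}}{p^{ms}}\,\fg_{\chi^{-1}}(\zeta_{n-m}).
$$
The last sum equals
$$
P(p^{-s})^{-1}\,\fg_{\chi^{-1}}(1)+\sum_{m=0}^{n-1}\frac{a_{p^m}}{p^{ms}}\,\fg_{\chi^{-1}}(\zeta_{n-m}-1).
$$
By \eqref{nopole} this is holomorphic at $s=h$, with value $\fg_{\chi^{-1}}(\kappa_n)$. Hence
\begin{equation}\label{eqn:an}
\chi\bigl(\MT{n}\bigr)=\frac{2\chi(-1)\,j!}{(-2\pi i)^j}\cdot p^{nj}\,\fg_{\chi^{-1}}(\kappa_n)\,\frac{L_{\{p\}}(f,\chi,h)}{\Omega^{\chi(-1)}}.
\end{equation}

Put $\epsilon_\pm=(1\pm\sigma_{-1})/2\in R$. Comparing \eqref{eqn:alg} with \eqref{eqn:an}, we find $\delta_\pm\in\Qpbar$, independent of $n$, such that $\epsilon_\pm\MT{n}=\delta_\pm\epsilon_\pm\cP_n(c_n,z_n)$. Both $\MT{n}$ and $\cP_n(c_n,z_n)$ lie in $L[\G_n]$. So $\delta_\pm\in L$, unless both sides vanish for every $n$, in which case we replace $\delta_\pm$ by $1$. Take $\delta=\delta_+\epsilon_++\delta_-\epsilon_-$.
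\end{proof}

\subsection{The main result}

For $m\le n$, let $\nu^n_m:L[\G_m]\to L[\G_n]$ send a group element to the sum of its preimages. Theorem A is the case $m=n$ of the following statement, once we multiply together the constants for the finitely many $j$.

\begin{thm}
Assume \eqref{irred} and \eqref{nopole}. There is a power $C$ of $p$ such that
$$
C\cdot\nu^n_m\bigl(\MT{m}\bigr)\in\Fit_{\Lambda_n}\bigl(H^1_f(K_n,A_f^*(-j))^\vee\bigr)
$$
for all $0\le m\le n$.
\end{thm}

\begin{proof}
Let $\res$ denote restriction from $K_{m,p}$ to $\Knp$. It is adjoint to corestriction, which takes $z_n$ to $z_m$. Proposition~\ref{prop:MT} therefore gives
$$
\nu^n_m\bigl(\MT{m}\bigr)=\delta\cdot\cP_n(\res c_m,z_n).
$$
By Theorem~\ref{thm:local}, $C_0\res c_m$ is an integral class in $H^1_f(\Knp,U)$. By Theorem~\ref{thm:global}, $C_0C_1\cP_n(\res c_m,z_n)$ lies in the Fitting ideal. Choose a power $C_2$ of $p$ with $C_2\delta\in\Lambda$, and take $C=C_0C_1C_2$.
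\end{proof}

\end{document}
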